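# Positive solutions of the critical Poincaré–Sobolev equation without flatness assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\Delta u-\lambda u=a(x)u^{(N+2)/(N-2)}$ on hyperbolic space, where $a\to1$ at infinity. Bhakta, Ganguly, Gupta and Sahoo obtained a min–max solution for $N>6$, for $\lambda$ in part of the admissible interval, and for $a$ flat to order greater than four along a level set. We prove existence for all $N\ge4$ and all admissible $\lambda$. If $a\to1$ in the $C^2$ sense, we need no flatness, nondegeneracy or sign condition at the critical points of $a$. We also prove that for $N\ge5$ the remaining upper bound on $a$ cannot be omitted.

## 1. Introduction

Let $\mathbb H$ be the ball model of hyperbolic $N$-space, and let $r(x)=\operatorname{dist}(x,0)$. Throughout,
$$N\ge4,\qquad q=p+1=\frac{2N}{N-2},\qquad \mu:=\lambda-\frac{N(N-2)}4\in\Big(0,\frac14\Big).$$
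We consider
$$-\Delta u-\lambda u=a(x)u^{p},\qquad u>0,\qquad u\in \mathcal H:=H^1(\mathbb H),\tag{P}$$
under the standing assumption
$$0<a\in C^2(\mathbb H),\qquad a(x)\to1\ \text{ as } r(x)\to\infty.\tag{A}$$
Give $\mathcal H$ the Hilbert norm $\|u\|^2=\int(|\nabla u|^2-\lambda u^2)$, and put
$$E(u)=\frac1N\|u\|^N\Big(\int a|u|^q\Big)^{-\frac{N-2}2}.$$
Positive critical points of $E$ are multiples of solutions of (P), and $E$ gives the usual energy of the solution.

For $a\equiv1$, Mancini and Sandeep [MS] proved that the solutions are the translates $U_y$, $y\in\mathbb H$, of one radial function $U$. These minimize $E$. Their energy $D_\lambda$ is less than $D=S^{N/2}/N$, where $S$ is the Euclidean Sobolev constant. Define
$$f=D\,a^{-\frac{N-2}2},\qquad M_*=\Big(\frac D{D_\lambda}\Big)^{\frac2{N-2}}>1,\qquad \Lambda=\mu+\frac{(N-2)(N-4)}{8(N-1)}\,\frac{\Delta a}{a}.$$
The number $f(y)$ is the energy of a bubble concentrating at $y$. The condition $\sup a\le M_*$ means $\inf f\ge D_\lambda$.

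Let $\Gamma$ be the set of continuous maps $\gamma:\mathbb H\to\mathcal H\setminus\{0\}$ with $\gamma(y)=U_y$ outside a compact set. The min–max level of Bahri–Li type [BL] is
$$d_\lambda=\inf_{\gamma\in\Gamma}\ \sup_{y}E(\gamma(y)).$$

### Previous results

The subcritical problem is studied in [GGS]. Recent work on the critical equation treats constant coefficients or bounded domains [MM, RRY]. For (P) in the min–max regime, the best result I know is the following, whose method comes from Smets [Sm].

**Theorem** ([BGGS, Theorem 4.1]). *Suppose that $D_\lambda<\inf f<2D_\lambda$, that $D_\lambda<d_\lambda<2D_\lambda$, and that $d_\lambda\neq D$. Then (P) has a solution, provided that:*

- *$N>6$;*
- *$\mu<1/(N+4)$;*
- *$a(x)-a(y)=o(|x-y|^\theta)$, for some $\theta\in(4,N)$, at every point $y$ of the level set $\{f=d_\lambda\}$.*

In [BGGS] flatness is imposed on a whole neighbourhood of the level set. Read literally, this forces $a$ to be constant, so I have stated the weaker hypothesis. The min–max maps in [BGGS] are also prescribed on an inner region. Such a constraint on $\Gamma$ can only raise the level.

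### New results

We use the condition
$$|\nabla a|+|\nabla^2a|\to0\quad\text{as } r\to\infty.\tag{A$_\infty$}$$

**Theorem A.** *Let $N\ge4$ and $0<\mu<1/4$. Assume (A), $\sup a\le M_*$ and $d_\lambda<2D_\lambda$. Then (P) has a solution of energy less than $2D_\lambda$ in each of the following cases:*

1. *$(A_\infty)$ holds;*
2. *$d_\lambda<D$;*
3. *$d_\lambda\ne D$, and $\nabla a=0$ and $\Lambda>0$ on $\{f=d_\lambda\}$.*

Flatness gives $\nabla a=0$ and $\Lambda=\mu$. So case 3 contains the theorem above and removes its restrictions on $N$ and $\lambda$. Cases 1 and 2 are the main point, since they impose no local condition on $a$.

The next theorem has hypotheses on $a$ alone. Put $\kappa=\frac{N-1}2+\sqrt{\frac14-\mu}$.

**Theorem B.** *Assume (A), $(A_\infty)$, and*
$$(1-a)_+=o(e^{-2\kappa r})\qquad\text{or}\qquad \inf a\ge 2^{-2/(N-2)}.\tag{1}$$
*Then (P) has a solution if $N=4$, or if $\sup a\le M_*$, or if $\Lambda>0$ at some global maximum point of $a$.*

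For example, let $a$ be any positive $C^2$ function equal to $1$ outside a compact set. Then (P) is always solvable for $N=4$, and it is solvable for $N\ge5$ if $a\le M_*$. This difference between the dimensions is real.

**Theorem C.** *Let $N\ge5$, $0<\mu<1/4$ and $\delta\ge0$. There is a radial nonincreasing $a\in C^2$, equal to $1$ outside a compact set, with unique maximum point $0$ and $\Lambda(0)=-\delta$, for which (P) has no solution. If $\delta>0$, then $a$ can be taken smooth.*

*For $N=4$, there is a radial nonincreasing $a\in\bigcap_{\alpha<1}C^{1,\alpha}$, equal to $1$ outside a compact set, for which (P) has no solution.*

So the condition $\Lambda>0$ in Theorem B is sharp, and for $N=4$ one cannot replace $C^2$ by $C^{1,\alpha}$.

By Theorem B, the examples with $N\ge5$ have $\max a>M_*$. They therefore contradict [BGGS, Theorem 3.2], which asserts existence whenever $\max a\ge M_*$. The proof there discards an $O(\varepsilon^2)$ term that, for $N\ge5$, has the same order as the main term. I do not know whether the value $M_*$ is optimal, or whether $d_\lambda<2D_\lambda$ is necessary.

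### Method

The functions $U_y$, with $y$ on a large sphere, form an $(N-1)$-cycle that dies below the level $2D_\lambda$. This requires relative homology in degree $N$.

Concentration can obstruct a deformation only near points where $\nabla a=0$ and $\Lambda\le0$. At such points $\Delta f>0$, so the Hessian of $f$ has at most $N-1$ nonpositive directions. Concentration therefore cannot supply the required homology.

Index counts of this kind come from the theory of critical points at infinity [Ba, BC2, Ma], where the coefficient is assumed Morse and nondegenerate. We avoid these assumptions by a $C^2$ estimate based on hyperbolic isometries (Lemma 3) and a steep penalization of the concentration scale (Proposition 4). The quantity $\Lambda$ comes from Aubin's test-function computation [Au].

## 2. Palais–Smale sequences

Write $\hat u=u/\|u\|$, let $\Sigma$ be the unit sphere of $\mathcal H$, and set $X_t=\{u\in\Sigma:E(u)<t\}$. The functional $\Phi=\frac1N\log E$ is $C^2$, and
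$$\Phi'(u)\phi=\frac{\langle u,\phi\rangle}{\|u\|^2}-\frac{\int a|u|^{p-1}u\phi}{\int a|u|^q}.$$
Let $V=[N(N-2)]^{(N-2)/4}(1+|x|^2)^{-(N-2)/2}$ and $V_\varepsilon=\varepsilon^{-(N-2)/2}V(\cdot/\varepsilon)$. Besides [MS], we use four known facts.

- **(K1)** $U\asymp e^{-\kappa r}$ [BK, Lemma 2.3].
- **(K2)** The positive solutions of $-\Delta v=v^p$ in $\mathbb R^N$ are the translates of the $V_\varepsilon$ [CGS].
- **(K3)** If $\phi$ is orthogonal in $D^{1,2}(\mathbb R^N)$ to $V$, to all $\partial_iV$ and to $\partial_\varepsilon V_\varepsilon|_{\varepsilon=1}$, then $p\int V^{p-1}\phi^2\le\frac N{N+4}\int|\nabla\phi|^2$ [Re, Appendix D].
- **(K4)** A bounded sequence in $D^{1,2}(\mathbb R^N)$ that does not tend to $0$ in $L^q$ has, after translations and dilations, a subsequence with nonzero weak limit [So].

Given $y\in\mathbb H$, choose an isometry $g$ with $g(0)=y$. Put $\rho=2/(1-|x|^2)$, $\tilde u=\rho^{(N-2)/2}\,u\circ g$ and $\tilde a=a\circ g$. Then
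$$\|u\|^2=\int(|\nabla\tilde u|^2-\mu\rho^2\tilde u^2)\,dx\ge(1-4\mu)\int|\nabla\tilde u|^2dx,\qquad \int a|u|^q=\int\tilde a|\tilde u|^q\,dx.$$
The inequality follows because $(N-1)^2/4$ is the bottom of the spectrum. We call $\varepsilon^{(N-2)/2}\tilde u(\varepsilon\,\cdot)$, extended by zero, the *blow-up* of $u$ at $z=(y,\varepsilon)$.

Fix a smooth radial cutoff $0\le\chi\le1$, equal to $1$ for $|x|\le1/4$ and to $0$ for $|x|\ge1/2$. Define $W_z$ by $\tilde W_z=\chi V_\varepsilon$. It is radial about $y$ and supported in the geodesic ball $B_2(y)$. Since $a$ is uniformly continuous, as $\varepsilon\to0$ we have, uniformly in $y$,
$$E(W_z)-f(y)\to0,\qquad E'(W_z)\to0,\qquad \|W_z\|_{L^2}\to0.$$
Also $E(U_y)\to D_\lambda$ as $r(y)\to\infty$. Hence
$$0<m:=\inf E\le\min(D_\lambda,\inf f).$$

The next lemma is the low-energy case of the usual decomposition; compare [BS].

**Lemma 1.** *Suppose (P) has no solution of energy less than $2m$. Let $u_n\in\Sigma$ satisfy $E(u_n)\to c<2m$ and $E'(u_n)\to0$. Along a subsequence, one of the following holds:*

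- *$c=D_\lambda$ and $u_n=\pm\hat U_{y_n}+o(1)$, with $r(y_n)\to\infty$;*
- *$u_n=\pm\hat W_{y_n,\varepsilon_n}+o(1)$, with $\varepsilon_n\to0$ and $f(y_n)\to c$.*

*Proof.* Multiply $u_n$ by constants so that $\|u_n\|^2=\int a|u_n|^q\to Nc$. Then $-\Delta u_n-\lambda u_n-a|u_n|^{p-1}u_n\to0$ in $\mathcal H^*$. A cover by unit balls with bounded overlap gives
$$\int|u_n|^q\le C\|u_n\|^2\sup_y\|u_n\|_{L^q(B_1(y))}^{q-2}.$$
So there are isometries $g_n$ such that the $L^q$ norm of $u_n\circ g_n$ on a fixed ball is bounded below. We may assume that $g_n=\mathrm{id}$ or that $r(g_n(0))\to\infty$.

If $u_n\circ g_n\rightharpoonup v\ne0$, then $v$ solves the equation with coefficient $a$ or $1$, respectively.

If instead $u_n\circ g_n\rightharpoonup0$, apply (K4) after a cutoff. The scales tend to zero, because $u_n\circ g_n\to0$ in $L^2_{\rm loc}$. So the blow-ups of $u_n$ at suitable $(y_n,\varepsilon_n)$, with $\varepsilon_n\to0$, converge weakly to some $v\neq0$. This limit solves $-\Delta v=\bar a|v|^{p-1}v$ in $\mathbb R^N$, where $\bar a=\lim a(y_n)$.

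In every case, Fatou's lemma and the equation show that $v$ has squared norm at most $Nc<2Nm$. Test the equation with $v^\pm$ and use $m\le\min(D_\lambda,\inf f)$. Each nonzero part then has squared norm at least $Nm$, so $v$ has one sign.

The case with coefficient $a$ is excluded by hypothesis. By [MS] and (K2), after adjusting the parameters, $v$ is the profile of
$$P_n=\pm U_{y_n}\qquad\text{or}\qquad P_n=\pm a(y_n)^{-(N-2)/4}W_{y_n,\varepsilon_n}.$$
Let $R_n=u_n-P_n$. Weak convergence and the Brezis–Lieb lemma give
$$\lim\|R_n\|^2=\lim\int a|R_n|^q=Nc-\lim\|P_n\|^2<Nm.$$
By the definition of $m$, this limit is zero. ∎

Applying Ekeland's principle and Lemma 1 at the level $m$ gives:
$$\text{if } m<\min(D_\lambda,\inf f),\text{ then (P) has a solution of energy less than }2m.\tag{2}$$

## 3. Reduction near concentrated bubbles

Let $\mathcal N_z\subset\mathcal H$ be the orthogonal complement of $W_z$ and its first derivatives in $z$. We use the product metric on the parameters $z=(y,\varepsilon)$.

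As $\varepsilon\to0$, the blow-ups of $W_z$, $\varepsilon\partial_{y_i}W_z$ and $\varepsilon\partial_\varepsilon W_z$ converge strongly to nonzero multiples of the mutually orthogonal functions in (K3). The scaled higher derivatives $\varepsilon^j\nabla_z^jW_z$ are bounded in $\mathcal H$. By isometry invariance, all this is uniform in $y$.

Nearest-point projection therefore gives the standard tubular coordinates; compare [BC1, Proposition 7].

**(T)** For small $r_0,s>0$ there is $\sigma>0$ with the following property. Every $u\in\Sigma$ within distance $\sigma$ of $\{\hat W_z:\varepsilon<s\}$ has the form
$$u=\frac{W_z+w}{\|W_z+w\|},\qquad \varepsilon<2s,\quad w\in\mathcal N_z,\quad \|w\|<r_0,$$
with $(z,w)$ depending continuously on $u$.

**Lemma 2.** *There is $r_0>0$ such that, for small $\varepsilon$ and all $y$, the function $w\mapsto\Phi(W_z+w)$ is uniformly convex on $\{w\in\mathcal N_z:\|w\|\le r_0\}$. Its minimizer $w_z$ is $C^1$ in $z$, and $\|w_z\|\le C\|\Phi'(W_z)\|$.*

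*Put $u_z=W_z+w_z$ and $F(z)=E(u_z)$. Then $F$ is $C^2$, $F(\cdot,\varepsilon)\to f$ uniformly as $\varepsilon\to0$, and*
$$\|E'(u_z)\|\asymp\varepsilon|\nabla F(z)|.\tag{3}$$

*Proof.* For $w\in\mathcal N_z$ with $\|w\|=1$, direct differentiation gives
$$\Phi''(W_z)[w,w]\ge S^{-N/2}\Big(1-p\int W_z^{p-1}w^2\Big)-o(1).$$
Take such $w_n\in\mathcal N_{z_n}$ with $\varepsilon_n\to0$, and let $\phi$ be a weak limit of their blow-ups. Given $\psi\in C_c^\infty(\mathbb R^N)$, let $\psi_n$ be the function with blow-up $\psi$. Since $\|\psi_n\|_{L^2}\to0$,
$$\langle w_n,\psi_n\rangle\to\int\nabla\phi\cdot\nabla\psi,\qquad \|\psi_n\|\to\|\nabla\psi\|_2.$$
Thus $\|\nabla\phi\|_2\le1$. In the same way, $\phi$ satisfies the orthogonality conditions of (K3). Therefore
$$p\int W_{z_n}^{p-1}w_n^2\to p\int V^{p-1}\phi^2\le\frac N{N+4}.$$
This proves uniform coercivity for every $\mu<1/4$, and it is the step that removes the restriction on $\lambda$.

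Uniform continuity of $\Phi''$ gives convexity on a fixed ball. Since $\Phi'(W_z)\to0$, the minimizer is interior and satisfies the stated bound. The implicit function theorem, in a smooth local trivialization of the spaces $\mathcal N_z$, shows that $w_z$ is $C^1$ and that the minimum value is $C^2$.

Let $\mathsf d$ denote $\varepsilon\partial_\varepsilon$ or $\varepsilon\partial_{y_i}$. Differentiating the orthogonality relations shows that the component of $\mathsf dw_z$ in $\mathcal N_z^\perp$ is $O(\|w_z\|)$. Since $\Phi'(u_z)$ vanishes on $\mathcal N_z$,
$$\mathsf d\big[\Phi(u_z)\big]=\Phi'(u_z)\,\mathsf dW_z+O\big(\|\Phi'(u_z)\|\,\|w_z\|\big).\tag{4}$$
By homogeneity, $\Phi'(u_z)W_z=\Phi'(u_z)u_z=0$. Hence $\|\Phi'(u_z)\|\asymp\sum_{\mathsf d}|\Phi'(u_z)\mathsf dW_z|$, and (3) follows. ∎

Put $h(\varepsilon)=\varepsilon^2$ if $N\ge5$, and $h(\varepsilon)=\varepsilon^2|\log\varepsilon|$ if $N=4$.

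**Lemma 3.** *As $\varepsilon\to0$, the following hold locally uniformly in $y$, and uniformly on $\mathbb H$ under $(A_\infty)$:*

*(a) $\nabla_yF\to\nabla f$ and $\nabla_y^2F\to\nabla^2f$;*

*(b) $\varepsilon\partial_\varepsilon\log F=-c_Nh(\varepsilon)\big[\Lambda(y)+O(|\nabla a(y)|^2)+o(1)\big]$, where $c_N>0$.*

*Proof.* Write $W=W_z$. The estimates depend only on bounds and moduli of continuity for $a^{\pm1}$, $\nabla a$ and $\nabla^2a$ on a ball of fixed radius about $y$, and on $\sup a$. This gives the stated uniformity.

(a) Let $g_t$ be the translations along a unit-speed geodesic through $y$. Multiply their Killing field by a fixed radial cutoff equal to $1$ on $B_3(y)$, and let $\varphi_t$ be the resulting flow. For small $t$ we have $\varphi_t=g_t$ on $B_2(y)$. So $w\mapsto w\circ\varphi_t^{-1}$ maps $\mathcal N_{y,\varepsilon}$ isomorphically onto $\mathcal N_{g_ty,\varepsilon}$.

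For $w\in\mathcal N_z$, a change of variables gives
$$G(t,w):=\Phi\big((W+w)\circ\varphi_t^{-1}\big)=\tfrac12\log\big(\|W\|^2+Q_t(w)\big)-\tfrac1q\log\int a_t|W+w|^q+\text{const}.$$
Here $a_t=(a\circ\varphi_t)\operatorname{Jac}\varphi_t$. The quadratic forms $Q_t(w)=\|w\circ\varphi_t^{-1}\|^2$ are smooth in $t$, with bounds independent of $z$.

The function $G$ is $C^2$, and $\Phi(u_{g_ty,\varepsilon})$ is the local minimum of $G(t,\cdot)$ near $w_z$. The first two derivatives of this minimum at $t=0$ are
$$G_t\qquad\text{and}\qquad G_{tt}-G_{tw}G_{ww}^{-1}G_{wt},$$
evaluated at $(0,w_z)$.

Now $w_z\to0$, the measures $|u_z|^q$ concentrate at $y$, and $a_t=a\circ g_t$ near $y$. Therefore $G_t$ and $G_{tt}$ converge to the first two derivatives of
$$-\tfrac1q\log a(g_ty)=\tfrac1N\log f(g_ty)+\text{const}.$$
For the mixed derivative, put $a'=\partial_ta_t|_{t=0}$, $I=\int a|u_z|^q$ and $I'=\int a'|u_z|^q$. Then
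$$G_{tw}\psi=O(\|w_z\|\|\psi\|)-\frac1I\int\Big(a'-\frac{I'}Ia\Big)|u_z|^{p-1}u_z\psi.$$
The factor in parentheses is bounded and equicontinuous near $y$, and its value at $y$ tends to zero. Hölder's inequality gives $\|G_{tw}\|\to0$. By Lemma 2, $G_{ww}^{-1}$ is bounded. This proves (a).

(b) A dot denotes $\varepsilon\partial_\varepsilon$. Rescaling gives
$$A:=\|W\|^2=S^{N/2}+O(\varepsilon^{N-2})-\mu\varepsilon^2\!\int(\rho\chi)^2(\varepsilon x)V^2dx,$$
$$B:=\int aW^q=\int(\tilde a\chi^q)(\varepsilon x)V^qdx.$$
The cutoff error in $A$ remains $O(\varepsilon^{N-2})$ after applying $\varepsilon\partial_\varepsilon$. We have $\rho(0)=2$, and the Euclidean Laplacian of $\tilde a$ at $0$ is $4\Delta a(y)$. Odd terms integrate to zero. Hence $A=S^{N/2}+O(h)$, $B=a(y)S^{N/2}+O(\varepsilon^2)$, and
$$\dot A=-8\mu C_Nh+o(h),\qquad \dot B=\frac{4\Delta a(y)}N\,\varepsilon^2\!\int|x|^2V^q+o(\varepsilon^2).$$
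Here $C_4=8|\mathbb S^3|$, and $C_N=\int V^2$ for $N\ge5$. For $N\ge5$, Beta integrals give
$$\int|x|^2V^q=\frac{N^2(N-4)}{4(N-1)}\int V^2.$$
So for every $N\ge4$,
$$\Phi'(W)\dot W=\frac{\dot A}{2A}-\frac{\dot B}{qB}=-4C_NS^{-N/2}h\,\big[\Lambda(y)+o(1)\big].\tag{5}$$

In Euclidean coordinates, $A\,\Phi'(W)$ is represented by
$$\big[-\Delta(\chi V_\varepsilon)-\chi^pV_\varepsilon^p\big]-\mu\rho^2\chi V_\varepsilon+\Big(1-\frac AB\tilde a\Big)\chi^pV_\varepsilon^p.$$
In $L^{2N/(N+2)}$ these three terms are, respectively,
$$O(\varepsilon^{(N-2)/2}),\qquad O(\varepsilon^{(N-2)/2}+\varepsilon^2|\log\varepsilon|),\qquad O(\varepsilon|\nabla a(y)|+h).$$
Their dotted derivatives obey the same bounds, since $|\dot V_\varepsilon|\le CV_\varepsilon$ and $\dot A,\dot B=O(h)$. Together with Lemma 2, this gives
$$\|\Phi'(W)\|+\|\Phi''(W)\dot W\|+\|w_z\|+\|\Phi'(u_z)\|\le C\varepsilon|\nabla a(y)|+o(h^{1/2}).\tag{6}$$

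Finally, $|\dot W|\le CW$, and pointwise
$$W\,\big||W+w|^{p-1}(W+w)-W^p-pW^{p-1}w\big|\le C\big(W^{p-1}w^2+|w|^q\big).$$
To check this, separate the cases $|w|\le W/2$ and $|w|>W/2$. It follows that
$$\Phi'(u_z)\dot W=\Phi'(W)\dot W+\Phi''(W)[\dot W,w_z]+O(\|w_z\|^2).$$
Combining this with (4), (5) and (6) proves (b). ∎

## 4. Concentration creates no homology in degree $N$

We use singular homology with integer coefficients.

**Proposition 4.** *Suppose $m=D_\lambda$ and (P) has no solution of energy less than $2D_\lambda$. Let $c\in(D_\lambda,2D_\lambda)$, and assume that $c\ne D$ or that $(A_\infty)$ holds. Then, for all small $\eta>0$,*
$$H_N(X_{c+\eta},X_{c-\eta})=0.$$

*Proof.* Choose $\eta_0>0$ so that $[c-2\eta_0,c+2\eta_0]$ lies in $(D_\lambda,2D_\lambda)$, and so that this interval omits $D$ if $c\neq D$. Put $Y=\{|f-c|\le2\eta_0\}$. If $c\ne D$, then $Y$ is compact. So in either case Lemma 3 holds uniformly on $Y$.

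For small $\varepsilon_0$, the set
$$\mathcal S=\{z:\varepsilon\le\varepsilon_0,\ |F(z)-c|\le\eta_0\}$$
lies over $Y$. We claim that it has the following properties.

- **(F1)** For each $\tau>0$ there is $\delta(\tau)>0$ with $|\nabla F|\ge\delta(\tau)$ on $\mathcal S\cap\{\varepsilon\ge\tau\}$.
- **(F2)** There is $c_1>0$ such that $\nabla_y^2F$ has an eigenvalue at least $c_1$ at every point of $\mathcal S$ where $\nabla_yF=0$ and $\partial_\varepsilon F\ge0$.
- **(F3)** There is a compact $K\subset\mathbb H$ such that $\partial_\varepsilon F<0$ on $\mathcal S\cap\{y\notin K\}$.

Suppose (F1) fails along $z_n$. By (3) and Lemma 1, $\hat u_{z_n}=\pm\hat W_{z_n'}+o(1)$ with $\varepsilon_n'\to0$. Since $\varepsilon_n\ge\tau$, this gives $\langle u_{z_n},W_{z_n}\rangle\to0$. But that inner product equals $\|W_{z_n}\|^2$, a contradiction.

At a point as in (F2), Lemma 3(a) gives $\nabla a(y)=o(1)$ as $\varepsilon_0\to0$. Lemma 3(b) then gives $\Lambda(y)\le o(1)$. For $N=4$ this is impossible, because $\Lambda=\mu$. For $N\ge5$ it bounds $\Delta a/a$ above by a negative constant. Since
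$$\Delta f\ge-\frac{N-2}2\,f\,\frac{\Delta a}a,$$
Lemma 3(a) bounds $\Delta_yF$ below by a positive constant. This proves (F2).

If $Y$ is compact, (F3) holds with $K=Y$. Otherwise $(A_\infty)$ gives $\nabla a\to0$ and $\Lambda\to\mu$ at infinity, and (F3) follows from Lemma 3(b).

Fix $\varepsilon_0$, and set
$$Z_t=\{z:\varepsilon<\varepsilon_0,\ F(z)<t\},\qquad Z_t'=Z_t\cap\{\varepsilon<\varepsilon_0/2\}.$$

**Step 1: localization.** Let $M=\{\pm\hat W_z:\varepsilon<\varepsilon_0/4\}$, and let $T$ be its open $\sigma$-neighbourhood in $\Sigma$. Take $\sigma$ so small that (T) applies and the two signs give disjoint sets. By Lemma 1, $\|E'\|\ge\delta_0>0$ wherever $|E-c|\le\eta_0$ and $\operatorname{dist}(\cdot,M)\ge\sigma/2$.

Run the flow of $-\nabla E/(1+\|\nabla E\|)$ on $\Sigma$ for time $\sigma/2$. A trajectory ending outside $T$ stays at distance at least $\sigma/2$ from $M$. Take $\eta<\eta_0$ with $4\eta<\sigma\delta_0^2/(1+\delta_0)$. Then the flow carries $X_{c+\eta}$ into $X_{c-\eta}\cup(T\cap X_{c+\eta})$. By excision, the map
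$$H_N(T\cap X_{c+\eta},T\cap X_{c-\eta})\to H_N(X_{c+\eta},X_{c-\eta})\tag{7}$$
is onto.

**Step 2: reduction.** In the coordinates (T), move $w$ linearly to $w_z$. By convexity, $E$ does not increase. So on each of the two halves of $T$, the map (7) factors through
$$H_N(Z'_{c+\eta},Z'_{c-\eta})\to H_N(Z_{c+\eta},Z_{c-\eta}).\tag{8}$$
It remains to show that (8) is zero. We require also that $\eta\le\eta_0/4$ and $12\eta<\varepsilon_0\,\delta(\varepsilon_0/2)$.

**Step 3: penalization.** Let $\zeta$ be a relative $N$-cycle of $(Z'_{c+\eta},Z'_{c-\eta})$. Choose $\tau\in(0,\varepsilon_0/4)$ such that $\varepsilon>2\tau$ on its compact support. On $\{\tau\le\varepsilon\le\varepsilon_0\}$ define
$$F_k=F+ks^3,\qquad s=(2\tau-\varepsilon)_+.$$
Then $F_k\ge F$, with equality on $\zeta$. For large $k$ we have $F_k>c+\eta_0$ on $\{\varepsilon=\tau\}$.

Consider a point where $|F_k-c|\le\eta_0/2$ and $|\nabla F_k|\le1$. By (3), $3ks^2\le1+C/\tau$. Hence $ks^3=O(k^{-1/2})$, and the point lies in $\mathcal S$ once $k$ is large. If $s=0$ or $y\notin K$, then (F1) and (F3) give
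$$|\nabla F_k|\ge|\nabla F|\ge\delta(\tau).$$
So in this range of values, $|\nabla F_k|$ is bounded away from zero outside the compact set $K\times[\tau,2\tau]$.

At a critical point in this range, $\nabla_yF=0$ and $\partial_\varepsilon F=3ks^2\ge0$. By (F1), $3ks^2\ge\delta(\tau)$. Therefore
$$\partial_\varepsilon^2(ks^3)=6ks\ge\sqrt{12k\,\delta(\tau)}.$$
The Hessian of $F$ is bounded on $K\times[\tau,2\tau]$. Thus, for large $k$, the Hessian of $F_k$ is positive definite on the plane spanned by $\partial_\varepsilon$ and the eigenvector from (F2). Fix such a $k$.

**Step 4: Morse theory.** Choose $\theta\in(0,\eta/4)$ such that $F<c+\eta-3\theta$ on $\zeta$ and $F<c-\eta-3\theta$ on $\partial\zeta$. Approximate $F_k$ uniformly in $C^2$ by a smooth Morse function $\tilde F$, with $|\tilde F-F_k|<\theta$. Choose regular values
$$b_\pm\in(c\pm\eta-2\theta,\ c\pm\eta-\theta).$$
Then $\tilde F<b_+$ on $\zeta$ and $\tilde F<b_-$ on $\partial\zeta$. Within $\{\tau<\varepsilon<\varepsilon_0\}$ we have $\{\tilde F<b_\pm\}\subset Z_{c\pm\eta}$.

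If the approximation is close enough, Step 3 shows that $\tilde F$ satisfies the Palais–Smale condition on $[b_-,b_+]$. Its critical points with values in this interval are finite in number and lie in $\{\varepsilon<\varepsilon_0/2\}$. Each has Morse index at most $(N+1)-2=N-1$.

Consider the negative gradient trajectories of $\tilde F$ starting in $\{\tilde F<b_+,\ \varepsilon<\varepsilon_0/2\}$. They have bounded speed and cannot reach $\varepsilon=\tau$. They also cannot reach $\varepsilon=\varepsilon_0$ before falling below $b_-$. Indeed, crossing $\varepsilon_0/2\le\varepsilon\le\varepsilon_0$ above that level would lower $\tilde F$ by at least
$$\tfrac14\varepsilon_0\,\delta(\varepsilon_0/2)>3\eta>b_+-b_-.$$

Let $O$ be the union of these trajectories with $\{\tilde F<b_-\}$. It is open and forward invariant. It contains $\zeta$ and all critical points with values in $[b_-,b_+]$. The usual handle-attachment argument uses only the descending flow and Morse charts, so it applies in $O$. There is no critical point of index $N$, and hence
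$$H_N(O,\{\tilde F<b_-\})=0.$$
So $\zeta$ is trivial in $H_N(Z_{c+\eta},Z_{c-\eta})$, and (8) is zero. ∎

## 5. Existence

### Proof of Theorem A

Suppose there is no solution of energy less than $2D_\lambda$. Since $\inf f\ge D_\lambda$, statement (2) forces $m=D_\lambda$.

Using the ball coordinate $x$, define a Lipschitz map $\beta:\Sigma\to\mathbb R^N$ by
$$\beta(u)=\frac{\int x\,u^2}{\int\hat U^2}.$$
Then $\beta(\hat U_y)-y\to0$ as $|y|\to1$, and $\beta(\hat W_z)\to0$ as $\varepsilon\to0$. By Ekeland's principle and Lemma 1, there is $b>D_\lambda$ such that $|\beta|\ne1/2$ on $X_b$.

Fix $b'\in(D_\lambda,b)$. For large $R$, the map $\partial B_R(0)\ni y\mapsto\hat U_y$ defines a class $\alpha\in H_{N-1}(X_{b'})$, independent of $R$. Its composition with $\beta$ has degree one about the point $(1/2,0,\dots,0)$. So $\alpha$ is nonzero in $X_b$.

On the other hand, every $\gamma\in\Gamma$ fills this sphere when $R$ is large. Thus
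$$c:=\sup\{t\ge b':\alpha\ne0\text{ in }H_{N-1}(X_t)\}$$
satisfies $b\le c\le d_\lambda<2D_\lambda$.

In cases 1 and 2, Proposition 4 applies at $c$. By the exact sequence of the pair, $H_{N-1}(X_{c-\eta})\to H_{N-1}(X_{c+\eta})$ is injective for small $\eta$. This contradicts the definition of $c$.

In case 3, use the construction of Section 4 at the level $d=d_\lambda$, which we have just shown exceeds $D_\lambda$. The set $\{f=d\}$ is compact. For small $\eta_0$ and $\varepsilon_0$, Lemma 3(b) gives $\partial_\varepsilon F<0$ on all of $\mathcal S$, uniformly where $\varepsilon\ge\varepsilon_0/2$. So for small $\eta$, raising $\varepsilon$ to $\varepsilon_0$ carries $Z'_{d+\eta}$ into $\{F<d-\eta\}$. This motion also preserves $\{F<d-\eta\}$.

Take $\gamma\in\Gamma$ with $\sup E\circ\gamma<d+\eta$. We deform $\hat\gamma$ twice, keeping $\|\gamma\|$ fixed.

First apply the flow of Step 1, with its time multiplied by a compactly supported cutoff equal to $1$ on the compact set $\{E\circ\gamma\ge d-\eta\}$. For the new map, the compact set $L=\{E\circ\gamma\ge d-\eta\}$ lies in $\hat\gamma^{-1}(T)$.

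Next apply the homotopy of Step 2 followed by the raising of $\varepsilon$. Multiply its time by a cutoff equal to $1$ on $L$ and compactly supported in $\hat\gamma^{-1}(T)$.

The resulting map belongs to $\Gamma$ and has energy below $d-\eta$ everywhere, a contradiction. ∎

The argument for case 3 also applies when further values of $\gamma$ are prescribed, provided their energies stay below the min–max level.

### The min–max level

The bound $d_\lambda<2D_\lambda$ is asserted in [BGGS] for any exponential decay rate of $(1-a)_+$. The two-bubble lemma there concerns only centres whose mutual distance is much smaller than their distance from $0$. It does not cover a whole sphere, so we give an independent proof using the test functions of [BL].

**Lemma 5.** *Under (A) and (1), $d_\lambda<2D_\lambda$.*

*Proof.* If $\inf a\ge2^{-2/(N-2)}$, take $\gamma(y)=U_y$. Its energy is everywhere less than $2D_\lambda$ and tends to $D_\lambda$ at infinity.

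Now assume $(1-a)_+=o(e^{-2\kappa r})$. We first show that
$$\int(1-a)_+U_y^q=o(e^{-2\kappa R})\qquad\text{as }R=r(y)\to\infty.\tag{9}$$
Use polar coordinates about $y$, with radius $\varrho$ and angle $\vartheta$ from the direction of $0$. The law of cosines gives
$$\cosh r\ge\cosh R\,(\cosh\varrho-|\cos\vartheta|\sinh\varrho).$$
The Poisson kernel $(\cosh\varrho-\cos\vartheta\sinh\varrho)^{1-N}$ has spherical mean $1$, and its base is at least $e^{-\varrho}$. Since $2\kappa>N-1$, the spherical mean of $(\cosh r)^{-2\kappa}$ is at most $Ce^{-2\kappa R}e^{(2\kappa-N+1)\varrho}$. By (K1),
$$\int(\cosh r)^{-2\kappa}U_y^q\le Ce^{-2\kappa R}\int_0^\infty e^{-(q-2)\kappa\varrho}\,d\varrho.$$
A fixed compact set contributes only $O(e^{-q\kappa R})$ to the integral in (9). This proves (9).

We claim that, for large $R$, the function $u=sU_y+tU_{y'}$ satisfies $E(u)<2D_\lambda$ whenever $y,y'\in\partial B_R(0)$, $s,t\ge0$ and $s^2+t^2=2$. Suppose this fails along a sequence $R\to\infty$. Put
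$$\omega=\frac{\langle U_y,U_{y'}\rangle}{ND_\lambda}=\frac{1}{ND_\lambda}\int U_y^pU_{y'}.$$
By (K1), $\omega\ge C^{-1}e^{-2\kappa R}$. So (9) gives $\int au^q\ge\int u^q-o(\omega)$.

Suppose first that $\operatorname{dist}(y,y')$ stays bounded. Let $\bar U=\max(U_y,U_{y'})$. Then
$$\|u\|^2=\int(sU_y^p+tU_{y'}^p)u\le\int\bar U^{q-2}u^2\le\|\bar U\|_q^{q-2}\|u\|_q^2.$$
Consequently
$$E(u)\le\frac1N\int\bar U^q+o(1)=2D_\lambda-\frac1N\int\min(U_y,U_{y'})^q+o(1).$$
The last integral is bounded away from zero, which is a contradiction.

Otherwise $\omega\to0$ along a subsequence. For $\xi,\xi'\ge0$, apply the tangent-line inequality to each term of $\xi(\xi+\xi')^p+\xi'(\xi+\xi')^p$. This gives
$$(\xi+\xi')^q\ge\xi^q+\xi'^q+p(\xi^p\xi'+\xi\xi'^p).$$
Hence
$$E(u)\le2D_\lambda(1+st\omega)^{\frac N2}\Big[\frac{s^q+t^q}2+\frac p2(s^pt+st^p)\omega-o(\omega)\Big]^{-\frac{N-2}2}.$$
We have $s^q+t^q\ge2$, with equality only at $s=t=1$. So $E(u)\ge2D_\lambda$ forces $s,t\to1$. But then $E(u)\le2D_\lambda(1-\omega+o(\omega))$, again a contradiction. The claim follows.

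Fix such an $R$ and a point $y'\in\partial B_R(0)$. At the point a fraction $t$ of the way from $0$ to $y\in\partial B_R(0)$, set $\gamma=tU_y+(1-t)U_{y'}$. Outside the ball, set $\gamma(y)=U_y$. For large $R$, this map satisfies $\sup E\circ\gamma<2D_\lambda$. ∎

### Proof of Theorem B

If $\sup a\le M_*$, apply Lemma 5 and Theorem A.

Otherwise $a$ attains its maximum and $\inf f<D_\lambda$. By hypothesis, $\Lambda(y_0)>0$ at some maximum point $y_0$; this is automatic for $N=4$. By (5), $E(W_{y_0,\varepsilon})$ is strictly decreasing for small $\varepsilon$. It tends to $f(y_0)=\inf f$ as $\varepsilon\to0$. Hence $m<\inf f<D_\lambda$, and (2) gives a solution. ∎

## 6. Nonexistence: proof of Theorem C

We combine moving planes in integral form, as in [MS], with a Pohozaev multiplier built from the linear equation, in the spirit of [BN].

**The coefficient.** Put $\nu=\sqrt{1/4-\mu}$, $n=(N-1)(N-3)/4$, and
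$$Q(r)=\nu^2+\frac n{\sinh^2r}=\frac n{r^2}+Q_0+O(r^2),\qquad Q_0=-\mu-\frac{N(N-4)}{12}.$$
Let $y_1$ solve $y''=Qy$ with $y_1\sim r^{(N-1)/2}$ at $0$. Let $y_2$ be a nonzero solution that decays at infinity. Since $Q>0$, the function $y_1$ is positive and increasing, and $y_2$ can be taken positive and decreasing. They are independent, so we can normalize $y_2\sim r^{(3-N)/2}$ at $0$. Set
$$\psi=y_1y_2,\qquad \mathcal K=\Big(\frac{\psi}{\sinh r}\Big)^{\frac{2(N-1)}{N-2}}.$$

At infinity, $y_1$ and $y_2$ are asymptotic, together with their derivatives, to multiples of $e^{\nu r}$ and $e^{-\nu r}$. So $\psi,\psi',\psi''$ are bounded there, and $\psi'/\psi\to0$. In particular, $(\log\mathcal K)'<0$ for large $r$.

For $N\ge5$, the Frobenius expansions at $0$ are
$$y_1=r^{\frac{N-1}2}\Big(1+\frac{Q_0}{2N}r^2+O(r^4)\Big),\qquad y_2=r^{\frac{3-N}2}\Big(1-\frac{Q_0}{2(N-4)}r^2+O(r^3)\Big),$$
and they may be differentiated. They give $\psi/\sinh r=1+\frac{2\mu}{N(N-4)}r^2+O(r^3)$ and
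$$(\log\mathcal K)'=\theta_0r+O(r^2),\qquad \theta_0=\frac{8(N-1)\mu}{N(N-2)(N-4)}.$$
For $N=4$, the logarithmic Frobenius term gives $(\log\mathcal K)'=O(r|\log r|)$.

We can therefore choose a smooth $\ell\ge0$ on $(0,\infty)$, vanishing for large $r$, with $\ell>(\log\mathcal K)'$ everywhere. Near $0$ we take:

- $\ell=(1+\delta/\mu)\theta_0r+Cr^2$ if $N\ge5$, with $C=0$ when $\delta>0$ and $C$ large when $\delta=0$;
- $\ell=Cr|\log r|$ if $N=4$, with $C$ large.

Define $a(r)=\exp\int_r^\infty\ell$. It has the stated regularity and monotonicity, and its only maximum point is $0$. Moreover,
$$(a\mathcal K)'<0\quad\text{on }(0,\infty).\tag{10}$$
For $N\ge5$ we have $\Delta a(0)/a(0)=-N(1+\delta/\mu)\theta_0$, so $\Lambda(0)=-\delta$.

**Every solution is radial.** Let $u$ solve (P). By standard regularity, $u\in C^2$. Fix a geodesic ray from $0$. For $t\ge0$, let $\Omega_t$ be the open half-space beyond the hyperplane orthogonal to the ray at distance $t$. A superscript $t$ denotes composition with reflection in this hyperplane. Then $a^t\ge a$ on $\Omega_t$.

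Test the difference of the equations for $u$ and $u^t$ with $w_t=(u-u^t)_+\mathbf 1_{\Omega_t}$. This gives
$$\|w_t\|^2\le p\max a\int u^{p-1}w_t^2\le C\Big(\int_{\{w_t>0\}}u^q\Big)^{2/N}\|w_t\|^2.\tag{11}$$
So $w_t=0$ for large $t$, and the set of $t$ with $w_t=0$ is closed.

Suppose $w_t=0$ for some $t>0$. Then $u^t-u$ is nonnegative and superharmonic on $\Omega_t$. It is not identically zero, because $a^t\not\equiv a$, so it is positive. By dominated convergence, $\int_{\{w_{t'}>0\}}u^q\to0$ as $t'\to t$. Then (11) gives $w_{t'}=0$ for $t'$ near $t$.

It follows that $w_0=0$. Since the ray was arbitrary, $u$ is radial.

**There is no radial solution.** The function $v=(\sinh r)^{(N-1)/2}u$ satisfies
$$v''=Qv-bv^p,\qquad b=a\,(\sinh r)^{-2(N-1)/(N-2)}.$$
Define
$$P=\frac\psi2v'^2-\frac{\psi'}2vv'+\Big(\frac{\psi''}4-\frac{\psi Q}2\Big)v^2+\frac{\psi b}qv^q.$$
A product of two solutions of $y''=Qy$ satisfies $\psi'''=4Q\psi'+2Q'\psi$. Using this identity and (10),
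$$P'=\Big(\frac{(\psi b)'}q+\frac{\psi'b}2\Big)v^q=\frac{\psi b}q\,\big(\log(a\mathcal K)\big)'\,v^q<0.$$
Also $P=O(r^{N-2})$ as $r\to0$. Hence $P\le P(1)<0$ on $[1,\infty)$.

However, $u\in H^1(\mathbb H)$ implies that $v^2$, $v'^2$ and $bv^q$ are integrable on $[1,\infty)$. So $P$ is integrable there, a contradiction. ∎

## References

[Au] T. Aubin, *Équations différentielles non linéaires et problème de Yamabe concernant la courbure scalaire*, J. Math. Pures Appl. 55 (1976).

[Ba] A. Bahri, *Critical Points at Infinity in Some Variational Problems*, Pitman Res. Notes Math. 182, 1989.

[BC1] A. Bahri, J.-M. Coron, *On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain*, Comm. Pure Appl. Math. 41 (1988).

[BC2] A. Bahri, J.-M. Coron, *The scalar-curvature problem on the standard three-dimensional sphere*, J. Funct. Anal. 95 (1991).

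[BGGS] M. Bhakta, D. Ganguly, D. Gupta, A. K. Sahoo, *Poincaré–Sobolev equations with the critical exponent and a potential in the hyperbolic space*, arXiv:2410.03164.

[BK] C. Bandle, Y. Kabeya, *On the positive, "radial" solutions of a semilinear elliptic equation in $\mathbb H^N$*, Adv. Nonlinear Anal. 1 (2012).

[BL] A. Bahri, Y. Y. Li, *On a min-max procedure for the existence of a positive solution for certain scalar field equations in $\mathbb R^N$*, Rev. Mat. Iberoamericana 6 (1990).

[BN] H. Brezis, L. Nirenberg, *Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents*, Comm. Pure Appl. Math. 36 (1983).

[BS] M. Bhakta, K. Sandeep, *Poincaré–Sobolev equations in the hyperbolic space*, Calc. Var. Partial Differential Equations 44 (2012).

[CGS] L. Caffarelli, B. Gidas, J. Spruck, *Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth*, Comm. Pure Appl. Math. 42 (1989).

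[GGS] D. Ganguly, D. Gupta, K. Sreenadh, *Existence of high energy positive solutions for a class of elliptic equations in the hyperbolic space*, arXiv:2206.03822.

[Ma] M. Mayer, *Prescribing Morse scalar curvatures: critical points at infinity*, arXiv:1901.06409.

[MM] A. Manna, B. B. Manna, *Existence and non-existence of nonradial solutions to an elliptic equation on hyperbolic space with critical and subcritical nonlinearities*, arXiv:2606.25683.

[MS] G. Mancini, K. Sandeep, *On a semilinear elliptic equation in $\mathbb H^n$*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 7 (2008).

[Re] O. Rey, *The role of the Green's function in a non-linear elliptic equation involving the critical Sobolev exponent*, J. Funct. Anal. 89 (1990).

[RRY] T. Rana, M. Ruzhansky, Z. Yang, *Topological effects on bubbling in the critical Dirichlet problem on hyperbolic domains: $3\le N\le5$*, arXiv:2608.19356.

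[Sm] D. Smets, *Nonlinear Schrödinger equations with Hardy potential and critical nonlinearities*, Trans. Amer. Math. Soc. 357 (2005).

[So] S. Solimini, *A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space*, Ann. Inst. H. Poincaré Anal. Non Linéaire 12 (1995).
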